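# Bad is null, by Tonelli's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beresnevich, Datta, Ghosh and Ward proved that the badly approximable points in a product of metric measure spaces form a null set, under either of two doubling hypotheses. We give a short proof whose only tool is Tonelli's theorem. It uses no covering lemma, no density theorem and no regularity of the measure. It treats both hypotheses together and removes the restriction to equal approximation functions from the second. We also deduce their theorem on weighted badly approximable points on $C^2$ manifolds, without its condition on tangent planes.

## 1. Introduction

### The theorem

For $1\le i\le n$, let $(X_i,d_i)$ be a metric space with a $\sigma$-finite Borel measure $\mu_i$. Give $X=\prod X_i$ the maximum metric and the measure $\mu=\prod\mu_i$. Write $S_i=\operatorname{supp}\mu_i$ and $S=\prod S_i=\operatorname{supp}\mu$.

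We keep two conventions that are used tacitly in [BDGW]: the measures are locally finite, and $\mu(X\setminus S)=0$. Section 4 shows where [BDGW] uses them and why the statement needs them.

Balls are open. A *box* is a set $Q(a,\mathbf r)=\prod_i B(a_i,r_i)$. For a ball or box $Q$, we write $tQ$ for the one with the same centre and with radii multiplied by $t$. The measure $\mu$ is *doubling* if there are $\lambda,r_0>0$ such that $\mu(2B)\le\lambda\mu(B)$ for all balls $B$ with centre in $S$ and radius less than $r_0$.

Let $(R_\alpha)_{\alpha\in\mathbb N}$ be arbitrary subsets of $X$. Let $\Phi=(\phi_1,\dots,\phi_n)$, where $\phi_i(\alpha)\ge0$ and $\phi_i(\alpha)\to0$ as $\alpha\to\infty$. Put

$$
\Delta_\alpha(\Phi)=\bigcup_{a\in R_\alpha}Q(a,\Phi(\alpha)),\qquad
W(\Phi)=\limsup_{\alpha\to\infty}\Delta_\alpha(\Phi),\qquad
\mathbf{Bad}(\Phi)=W(\Phi)\setminus\bigcap_{k\in\mathbb N}W(\tfrac1k\Phi).
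$$

The sets $\Delta_\alpha(\Phi)$ are open, so all these sets are Borel.

**Theorem 1.** *Assume one of the following.*

*(i) The measure $\mu$ is doubling, and $R_\alpha\subset S$ for all $\alpha$.*

*(ii) For all $0<\delta<\rho$ there is $c(\delta,\rho)>0$ such that, for all sufficiently large $\alpha$ and all $a\in R_\alpha$,*
$$
\mu\big(Q(a,\delta\Phi(\alpha))\big)\ge c(\delta,\rho)\,\mu\big(Q(a,\rho\Phi(\alpha))\big).
$$

*Then $\mu(\mathbf{Bad}(\Phi))=0$.*

This is the main theorem of [BDGW] (Theorem 4.1 there), except that their case (ii) also requires $\phi_1=\dots=\phi_n$.

### Previous proofs

The theorem says that multiplying the radii by a constant changes $W(\Phi)$ only by a null set. This was proved:

- for intervals, by Cassels [C, Lemma 9];
- for neighbourhoods of sets in Euclidean space, by Beresnevich and Velani [BV, Lemma 4];
- with weights, by Li [L] in the real case and by Beresnevich, Levesley and Ward [BLW] in the ultrametric case.

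The only proof of the general theorem that I know is the original one in [BDGW, §5]. It has three stages.

1. Sequences of balls are treated with outer regularity, the $5r$-covering lemma, a Vitali-type exhaustion and a density argument (Lemma 5.3 and Corollaries 5.4 and 5.5).
2. A second covering argument reduces neighbourhoods of arbitrary sets to a countable sequence of balls (Lemma 5.6).
3. Fubini's theorem is applied one coordinate at a time, after the fibres have been identified as limsup sets (Lemma 5.7).

For one factor with a doubling measure, a shorter route is to quote the Lebesgue density theorem, as Nash does in [N, Lemma 5]. This moves the covering argument into the proof of the density theorem. It also leaves out case (ii), where $\mu$ need not be doubling.

A closely related standard fact is that porous sets are null for doubling measures; see, for example, [J, Proposition 3.4]. Koivusalo and Ward [KW] have recently used mean porosity to bound the packing dimension of $\varepsilon$-badly approximable sets in $\mathbb R^d$, assuming a Dirichlet-type theorem.

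### What is new

We replace stage 1 by a single exchange of the order of integration (Lemma 2). That lemma lets each point choose its own balls, so it applies directly to slices of the exceptional set. Stage 2 therefore disappears, as does the identification of fibres in stage 3.

The same argument covers (i) and (ii), including (ii) with unequal $\phi_i$. Remark 5.8 of [BDGW] says that their technique does not give that case. Section 3, which is not needed for Theorem 1, gives a short proof of a stronger form of their theorem on real manifolds.

Two ideas are borrowed. The integral in Lemma 2 is a metric-space variant of Marcinkiewicz's distance-function integral [S, Chapter I, §2.3]. Changing one coordinate at a time is the method of [L, BLW, BDGW]. No result from these works is used.

## 2. Proof of Theorem 1

We first settle measurability. The support of a $\sigma$-finite Borel measure is separable. Indeed, the points of an $\varepsilon$-separated subset of it are centres of disjoint balls of positive measure, so there are only countably many. Also, in a product of two metric spaces of which one is separable, every open set is a countable union of open rectangles. Hence Tonelli's theorem applies to the Borel sets and functions below.

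The idea of the lemma is to let every point spread its mass evenly over the points of $F$ that are nearly closest to it. Locally, the total mass is finite. But a point of $F$ with infinitely many holes nearby receives a fixed amount from each.

**Lemma 2.** *Let $\nu$ be a $\sigma$-finite, locally finite Borel measure on a metric space $(Y,d)$, and let $F\subset\operatorname{supp}\nu$ be Borel. Suppose that for each $x\in F$ there are $\kappa>0$ and balls $B_k$ with radii $r_k\to0$ such that*
$$
x\in3B_k,\qquad 2B_k\cap F=\varnothing,\qquad \nu(B_k)\ge\kappa\,\nu(17B_k). \tag{1}
$$
*Then $\nu(F)=0$.*

*Proof.* Assume $F\neq\varnothing$. Being separable, $F$ is covered by countably many open sets $U$ of finite measure. Fix one of them. For $y\in Y$ and $x\in F$, define
$$
D_y=\{z\in F: d(z,y)<4\operatorname{dist}(y,F)\},\qquad
g(x)=\int_U \mathbf 1_{D_y}(x)\,\nu(D_y)^{-1}\,d\nu(y).
$$
Here $0^{-1}=\infty$, $\infty^{-1}=0$ and $0\cdot\infty=0$. The set $\{(x,y):x\in D_y\}$ is open in $F\times Y$, so the integrand is jointly measurable. By Tonelli's theorem,
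$$
\int_F g\,d\nu=\int_U\nu(D_y)\,\nu(D_y)^{-1}\,d\nu(y)\le\nu(U)<\infty .
$$
It therefore suffices to show that $g=\infty$ on $F\cap U$.

Let $x\in F\cap U$, with balls $B_k$ as in (1). Passing to a subsequence, we may assume that $17B_k\subset U$ and $4r_{k+1}\le r_k$ for all $k$. Since $x\in\operatorname{supp}\nu$, we then have $0<\nu(17B_k)<\infty$. For $y\in B_k$, the first two conditions in (1) give
$$
r_k<\operatorname{dist}(y,F)\le d(x,y)<4r_k .
$$
This shows that the balls $B_k$ are pairwise disjoint, and that $x\in D_y\subset17B_k$ for all $y\in B_k$. Hence
$$
g(x)\ge\sum_k\frac{\nu(B_k)}{\nu(17B_k)}\ge\sum_k\kappa=\infty.\qquad\blacksquare
$$

*Proof of Theorem 1.* Every point of $\mathbf{Bad}(\Phi)$ lies in $W((\frac23)^m\Phi)\setminus W((\frac23)^{m+1}\Phi)$ for some integer $m\ge0$. The hypotheses are preserved when $\Phi$ is multiplied by a positive constant. So it suffices to show that $S\cap W(3\Phi)\setminus W(2\Phi)$ is null.

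For $0\le j\le n$, put
$$
\Phi_j=(2\phi_1,\dots,2\phi_j,3\phi_{j+1},\dots,3\phi_n).
$$
Since $\Phi_0=3\Phi$ and $\Phi_n=2\Phi$, the set in question is covered by the countably many Borel sets
$$
E=\big(S\cap W(\Phi_{j-1})\big)\setminus\bigcup_{\alpha\ge N}\Delta_\alpha(\Phi_j)
\qquad(1\le j\le n,\ N\in\mathbb N).
$$
Fix $j$ and $N$. Fix all coordinates except the $j$th, and let $F\subset S_j$ be the resulting slice of $E$. By Tonelli's theorem, it suffices to show that $\mu_j(F)=0$.

Let $x\in E$ lie on this slice. For infinitely many $\alpha\ge N$ there is $a=a(\alpha)\in R_\alpha$ with $x\in Q(a,\Phi_{j-1}(\alpha))$. The radii of the balls $B_\alpha=B(a_j,\phi_j(\alpha))$ tend to $0$. We check the three conditions in (1) at the point $x_j$, for large $\alpha$.

- By the choice of $a$, we have $x_j\in3B_\alpha$.

- Replacing $x_j$ by any point of $2B_\alpha$ moves $x$ into $Q(a,\Phi_j(\alpha))$, which is disjoint from $E$. Hence $2B_\alpha\cap F=\varnothing$.

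- Let $Q=\prod Q_i$ be the ball $B(a,\phi_j(\alpha))$ of $X$ in case (i), and the box $Q(a,\Phi(\alpha))$ in case (ii). Then $Q_j=B_\alpha$. For large $\alpha$ we have $\mu(Q)\ge\kappa\mu(17Q)$, with $\kappa=\lambda^{-5}$ or $\kappa=c(1,17)$ respectively. Each $17Q_i$ has positive measure, because it contains $a_i\in S_i$ in case (i) and $x_i\in S_i$ in case (ii). It has finite measure for large $\alpha$, because its centre tends to $x_i$ and its radius to $0$. Therefore
$$
\kappa\le\prod_{i=1}^n\frac{\mu_i(Q_i)}{\mu_i(17Q_i)}\le\frac{\mu_j(B_\alpha)}{\mu_j(17B_\alpha)} .
$$

Lemma 2 now gives $\mu_j(F)=0$. $\blacksquare$

## 3. Weighted badly approximable points on manifolds

Let $\tau_1,\dots,\tau_n>0$ have sum $1$. Define
$$
\mathbf{Bad}_{\tau}=\Big\{x\in\mathbb R^n:\ \inf_{q\in\mathbb N,\ p\in\mathbb Z^n}\ \max_i\, q^{\tau_i}|qx_i-p_i|>0\Big\}.
$$

**Theorem 3.** *On every $C^2$ submanifold of $\mathbb R^n$ of positive dimension, almost no point lies in $\mathbf{Bad}_\tau$.*

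For equal weights this is due to Baker [B], even for $C^1$ manifolds. For nondegenerate manifolds a weighted Khintchine theorem is known [BDY]. Theorems 2.1 and 8.1 of [BDGW] allow unequal weights and degenerate manifolds, but impose a condition on the tangent planes or on the parametrisation. Theorem 3 contains both of those theorems.

We use Minkowski's linear forms theorem: if real linear forms $\ell_1,\dots,\ell_m$ in $m$ variables have determinant $D\ne0$, and $A_1,\dots,A_m>0$ have product at least $|D|$, then some nonzero integer vector satisfies $|\ell_i|\le A_i$ for all $i$. Applying it to the linearised manifold follows [BLVV, BDGW]. Reducing first to curves is what removes the tangent condition.

*Proof.* Apply Tonelli's theorem in countably many charts. It then suffices to treat a $C^2$ curve $\gamma:I\to\mathbb R^n$ on an open interval, with $\gamma'\ne0$ everywhere. Fix $\varepsilon>0$. We must show that the Borel set
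$$
F=\Big\{t\in I:\ \max_i q^{\tau_i}|q\gamma_i(t)-p_i|\ge3\varepsilon\ \text{ for all } q\in\mathbb N,\ p\in\mathbb Z^n\Big\}
$$
is Lebesgue null.

Fix $t\in F$ and put $v=\gamma'(t)$. Among the indices $j$ with $v_j\neq0$, choose one with $\tau_j$ largest. Define linear forms in $(q,p)$ by
$$
s=\frac{p_j-q\gamma_j(t)}{v_j},\qquad L_i=q\gamma_i(t)+sv_i-p_i .
$$
Then $L_j=0$, and the $n+1$ forms $q$, $s$, $L_i$ $(i\ne j)$ have determinant $\pm1/v_j$. Put $C=\varepsilon^{1-n}/|v_j|$. For each $T>1$, Minkowski's theorem gives a nonzero integer vector $(q,p)$ with
$$
0\le q\le T,\qquad |s|\le CT^{-\tau_j},\qquad |L_i|\le\varepsilon T^{-\tau_i}\quad(1\le i\le n).
$$
For large $T$ we have $q\ge1$, since $q=0$ would give $|p_i|=|sv_i-L_i|<1$ for all $i$.

Put
$$
\eta=\frac{\varepsilon}{\max_i|v_i|},\qquad a=t+\frac sq,\qquad r=\frac{\eta\,T^{-\tau_j}}{q}.
$$
Then $|t-a|\le(C/\eta)r$, and $r\to0$ as $T\to\infty$. For large $T$ and $|u-a|<r$, Taylor's formula at $t$ gives
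$$
q\gamma_i(u)-p_i=L_i+q(u-a)v_i+O(T^{-2\tau_j}/q),
$$
with an implied constant independent of $T$, $q$ and $u$. We bound the three terms in absolute value.

- The first is at most $\varepsilon T^{-\tau_i}\le\varepsilon q^{-\tau_i}$.
- The second vanishes if $v_i=0$. Otherwise $\tau_i\le\tau_j$, and it is at most $\varepsilon T^{-\tau_j}\le\varepsilon q^{-\tau_i}$.
- The third is less than $\varepsilon/q\le\varepsilon q^{-\tau_i}$ for large $T$.

Thus $u\notin F$, and so $\operatorname{dist}(a,F)\ge r$.

Now take $X=\mathbb R$ with Lebesgue measure, and let
$$
\phi(m)=2^{-m},\qquad R_m=\{b\in\mathbb R:\operatorname{dist}(b,F)\ge2^{-m}\}.
$$
Clearly $F\cap W(\phi)=\varnothing$. If $m$ is chosen with $2^{-m}\le r<2^{1-m}$, then $a\in R_m$ and $|t-a|<(2C/\eta)\phi(m)$. Letting $T\to\infty$ shows that $t\in W(A\phi)$ for every integer $A\ge2C/\eta$. Hence $F\subset\bigcup_{A\in\mathbb N}\mathbf{Bad}(A\phi)$, which is null by Theorem 1(i). $\blacksquare$

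## 4. The two conventions

Neither convention in Section 1 loses anything proved in [BDGW].

**Local finiteness.** The proof of [BDGW, Lemma 5.3] uses outer regularity to enclose sets of finite measure in open sets of finite measure. An outer regular $\sigma$-finite measure is locally finite.

Without local finiteness the statement is false. On $\mathbb R$, let $\mu$ be counting measure on $\mathbb Q\cup\{\sqrt2\}$. It is $\sigma$-finite, and every set lies in a Borel set of the same measure. All balls have infinite measure, so (i) and (ii) hold formally. For $R_q=q^{-1}\mathbb Z$ and $\phi(q)=q^{-2}$, the atom $\sqrt2$ belongs to $\mathbf{Bad}(\phi)$.

**The support has full measure.** This is automatic for separable spaces and for Radon measures. The proof of [BDGW, Lemma 5.6] uses it when discarding the complement of the support.

Without this convention, Section 2 still proves that $\mu(S\cap\mathbf{Bad}(\Phi))=0$. That is the full conclusion in case (i), where $W(\Phi)\subset S$ because $S$ is closed.

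In case (ii), any measure $\nu$ on a space $Y$ with $\nu(Y\setminus\operatorname{supp}\nu)>0$ would give a counterexample. For some $k$, the closed set $Z=\{y:\nu(B(y,1/k))=0\}$ would have positive measure. Take
$$
X=Y\times\mathbb R,\qquad \mu=\nu\times\delta_{\sqrt2},\qquad R_q=Z\times q^{-1}\mathbb Z,\qquad \phi_1(q)=\phi_2(q)=q^{-2}.
$$
Then (ii) reads $0\ge0$ for large $q$, while $\mathbf{Bad}(\Phi)$ contains the non-null set $Z\times\{\sqrt2\}$.
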